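\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Lw}{\mathcal{L}_{\varphi}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Connes' trace formula on weak ideals]{A short proof of Connes' trace formula on weak operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goffeng and Usachev which computes Dixmier traces of weakly Laplacian modulated operators from their $L_2$-symbols. The proof compares a frequency truncation with a spectral truncation in trace norm, and it removes two of the hypotheses. On closed manifolds the formula follows at once for symbols computed in charts. We also prove it for the symbol defined by a tubular neighbourhood of the diagonal, provided that the operator is localized finely enough. An example shows that this proviso cannot be omitted.
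\end{abstract}

\maketitle

\section{Introduction}

A Dixmier trace measures the growth of the sum of the first $n$ eigenvalues of an operator. Trace formulas of Connes type replace this sum by the integral of the symbol over a region of phase space whose volume is of order $n$. Both quantities are ordinary traces of truncations of the operator. In this paper we compare the two truncations directly.

\subsection*{Background}
Let $\varphi:[0,\infty)\to(0,\infty)$ be decreasing and regularly varying of index $-1$, and let $\Phi\ge 0$ be a primitive of $\varphi$. The weak ideal $\Lw$ consists of the compact operators whose singular values satisfy $\mu(k,G)=O(\varphi(k))$. Each extended limit $\omega$ defines a Dixmier trace $\Tr_\omega$ on $\Lw$.

For $\varphi(t)=(1+t)^{-1}$, Connes \cite{C} identified the Dixmier traces of classical pseudo-differential operators of order $-d$ in dimension $d$ with a multiple of the Wodzicki residue. Kalton, Lord, Potapov and Sukochev \cite{KLPS} extended his formula to Laplacian modulated operators, whose symbols need not be smooth; see also \cite[Chapter 11]{LSZ}.

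\subsection*{Recent developments}
Goffeng and Usachev \cite[Theorems 1.3, 6.1 and 9.1]{GU} proved the formula in $\Lw$ for operators that are only weakly modulated, a notion originating in \cite{GG}. They assume that $\varphi$ varies smoothly and that the symbol has ``$\varphi$-reasonable decay''. Levitina and Usachev \cite[Theorem 5.8]{LU} treat more general traces under a stronger decay assumption. McDonald \cite[Appendix B]{McD} uses a variant of weak modulation on Carnot manifolds. For the general theory of Dixmier traces on $\Lw$, see Ponge and Tian \cite{PT}.

\subsection*{Motivation}
The proof in \cite{GU} expresses $\Tr_\omega$ through expectation values in an eigenbasis of the Laplacian. There is no such basis on $\R^d$, so the operator is moved to a torus. That weak modulation survives the move is shown by means of a pseudo-differential calculus and a Sobolev scale adapted to $\varphi$ \cite[Sections 7 and 8]{GU}, which require smooth variation. A lattice sum must then be turned back into an integral, and this is where reasonable decay is used. We know of no earlier proof that avoids these steps. The proof below needs none of them.

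\subsection*{Main results}
The terminology is recalled in Sections \ref{sec:prel} and \ref{sec:mfd}. The first result is the Euclidean part of the main theorem of \cite{GU}, without smooth variation and without reasonable decay.

\begin{thm}\label{main}
Let $W$ be an inner product space of dimension $d$. If $G\in\Lw(L_2(W))$ is compactly supported and weakly $\varphi$-Laplacian modulated, then the numbers
$$I_n=\int_W\int_{\langle\xi\rangle\le n^{1/d}}p_G(x,\xi)\dd\xi\dd x$$
satisfy, for all extended limits $\omega$,
\begin{equation}\label{formula}
I_n=O(\Phi(n))\quad\text{and}\quad \Tr_\omega(G)=\omega\left(\frac{I_n}{\Phi(n+1)}\right).
\end{equation}
\end{thm}

On a manifold the symbol depends on choices. In \cite{GU} the operator is first cut into pieces $G_j$ supported in the charts of a covering. The proof of \cite[Theorem 9.1]{GU} works with the symbols of these pieces in coordinates. Its statement refers to a \emph{localized abstract symbol}, which also depends on a tubular map $\psi$ from a neighbourhood of the diagonal to $TM$. These symbols differ in general, and we treat both.

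\begin{thm}\label{mainM}
Let $M$ be a closed Riemannian manifold of dimension $d$, and let $G\in\Lw(L_2(M))$ be locally weakly $\varphi$-Laplacian modulated. Then \eqref{formula} holds for each of the following sequences:
\begin{enumerate}
\item[(i)] $I_n=\sum_j\int_{\R^d}\int_{|\xi|\le n^{1/d}}p_{G_j}(x,\xi)\dd\xi\dd x$, for any covering;
\item[(ii)] $I_n=\int_M\int_{|\xi|\le n^{1/d}}p_G(x,\xi)\dd\xi\dd x$, where $p_G$ is the localized abstract symbol defined by any $\psi$ and any covering that is sufficiently fine, depending only on $M$ and $\psi$.
\end{enumerate}
In {\rm (ii)} fineness is not needed if $\psi$ is the inverse of the exponential map, or if the $G_j$ have modulation exponents $p<2d/(d-1)$.
\end{thm}

No fineness relative to $\psi$ is required in \cite{GU}, but some such condition is necessary. Example \ref{ex} shows that without it (ii) is false for $d\ge2$ and every $p>2d/(d-1)$, even under all the hypotheses of \cite{GU}.

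The proof of Theorem \ref{main} rests on one algebraic identity, Equation \eqref{identity} below. It has two predecessors. Estimating the error on a subspace of dimension $O(n)$ is the idea of \cite[Lemma 11.2.10]{LSZ} and \cite[Lemma 3.4]{GU}. That singular traces can be computed from any sufficiently good finite rank approximations is the principle of Pietsch's dyadic method \cite{P}. What we add is that a projection of rank $O(n)$ can be replaced by an operator of \emph{trace norm} $O(n)$. This lets us use the spectral projections of the Laplacian on $\R^d$ itself.

\subsection*{Organisation of the paper} $\,$

1. Section \ref{sec:prel} fixes the definitions and recalls Karamata's theorem.

2. Section \ref{sec:local} contains the whole proof of Theorem \ref{main}.

3. Section \ref{sec:mfd} deduces Theorem \ref{mainM}. Part (i) is immediate, and part (ii) requires two kernel estimates.

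4. Section \ref{sec:ex} contains the counterexample, which is not used in the proofs.

\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|_q$ for the Schatten norms, $\|\cdot\|$ for the operator norm, $q'$ for the exponent conjugate to $q$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For a bounded operator $B$, $\mu(k,B)$ is its distance to the operators of rank at most $k$. Estimates are meant for large $n$, with constants independent of $n$.

Throughout, \emph{$r=r_n$ is any sequence of radii with $r^d\asymp n$}. Thus the region $|\xi|\le r$ covers both $|\xi|\le n^{1/d}$ and $\langle\xi\rangle\le n^{1/d}$.

\subsection{Functions of regular variation}
Our assumption on the decreasing function $\varphi$ is that $\varphi(\lambda t)/\varphi(t)\to\lambda^{-1}$ as $t\to\infty$ for each $\lambda>0$. Karamata's theorem \cite[Theorem 1.5.11]{BGT} gives, for $0\le\alpha<1<\beta$,
\begin{equation}\label{karamata}
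\sum_{k<n}\varphi(k)^\alpha\lesssim n\varphi(n)^\alpha,\qquad
\sum_{k\ge n}\varphi(k)^\beta\lesssim n\varphi(n)^\beta,\qquad
n\varphi(n)=o(\Phi(n)).
\end{equation}
On manifolds we also use Potter's bound \cite[Theorem 1.5.6]{BGT} in the form
\begin{equation}\label{potter}
\varphi(t)\lesssim (n/t)^2\varphi(n),\qquad 1\le t\le n.
\end{equation}

\subsection{Dixmier traces}
An extended limit is a state $\omega$ on $\ell_\infty$ that vanishes on $c_0$. The Dixmier trace $\Tr_\omega$ is the linear trace on $\Lw$ whose value at $X\ge0$ is $\omega\big(\Phi(n+1)^{-1}\sum_{k=0}^n\mu(k,X)\big)$; see \cite{D,PT}.

For $G\in\Lw$ write $G=\sum_{l=0}^3 i^lX_l$, where $0\le X_l\in\Lw$ are the positive and negative parts of the real and imaginary parts of $G$. Put
$$S_n(G):=\sum_{l=0}^3 i^l\sum_{k=0}^n\mu(k,X_l).$$
By definition, \eqref{formula} holds with $S_n(G)$ in place of $I_n$. By the last relation in \eqref{karamata}, it therefore holds whenever
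\begin{equation}\label{goal}
I_n=S_n(G)+O(n\varphi(n)).
\end{equation}

\subsection{Symbols and weakly modulated operators}
Identify $W$ with $\R^d$. By \eqref{karamata}, every $G\in\Lw(L_2(\R^d))$ is Hilbert--Schmidt. Its \emph{$L_2$-symbol} is defined by
$$Gf(x)=\int p_G(x,\xi)\hat f(\xi)\e^{ix\cdot\xi}\dd\xi,\qquad \hat f(\xi)=\int f(y)\e^{-iy\cdot\xi}\dd y.$$
The usual factor $(2\pi)^{-d}$ is thus part of $p_G$, as it must be for \eqref{formula} to hold without a constant. For Hilbert--Schmidt operators $X$ and $Y$, Plancherel's theorem reads
\begin{equation}\label{plancherel}
\Tr(XY^*)=(2\pi)^d\iint p_X\,\overline{p_Y}\dd\xi\dd x.
\end{equation}
We call $G$ \emph{compactly supported} if $G=\chi G\chi$ for the indicator function $\chi$ of some ball. We denote by $P_r$ the Fourier multiplier by the indicator function of $\{|\xi|\le r\}$.

\begin{dfn}[{\cite[Definitions 3.1 and 5.1]{GU}}]
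Let $V=\varphi((1-\Delta)^{d/2})$. An operator $G$ is \emph{weakly $\varphi$-Laplacian modulated}, with exponent $p\in[1,\infty)$, if $G=BV^{1/p}$ for a bounded operator $B$ with $\mu(k,B)=O(\varphi(k)^{1-1/p})$.
\end{dfn}

\section{Connes' trace formula in the local model}\label{sec:local}

In view of \eqref{goal}, the following result implies Theorem \ref{main}.

\begin{thm}\label{local}
If $G\in\Lw(L_2(\R^d))$ is compactly supported and weakly $\varphi$-Laplacian modulated, then
$$\int_{\R^d}\int_{|\xi|\le r}p_G(x,\xi)\dd\xi\dd x=S_n(G)+O(n\varphi(n)).$$
\end{thm}

We need two lemmas. The first holds in any Hilbert space.

\begin{lem}\label{trunc}
Let $G\in\Lw$ and $1<q<\infty$. If the operators $A_n$ satisfy
$$\|A_n\|_1\lesssim n\quad\text{and}\quad\|G(1-A_n)\|_q\lesssim n^{1/q}\varphi(n),$$
then $\Tr(GA_n)=S_n(G)+O(n\varphi(n))$.
\end{lem}

\begin{proof}
In $G=\sum_l i^lX_l$, keep the $n+1$ largest terms of the spectral expansion of each $X_l$. This gives $G=F+R$ with
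$$\Tr(F)=S_n(G),\qquad \operatorname{rank}F\le4(n+1),\qquad\|R\|\lesssim\varphi(n).$$
Let $Q$ be the orthogonal projection onto the range of $F$. Since $QF=F$,
\begin{equation}\label{identity}
GA_n-F=(1-Q)RA_n+QR-QG(1-A_n).
\end{equation}
By H\"older's inequality,
\[
\|GA_n-F\|_1\le\|R\|\,\|A_n\|_1+\|Q\|_1\|R\|+\|Q\|_{q'}\|G(1-A_n)\|_q\lesssim n\varphi(n).\qedhere
\]
\end{proof}

\begin{lem}\label{tail}
If $G\in\Lw(L_2(\R^d))$ is weakly $\varphi$-Laplacian modulated with exponent $p$, and $1<q<p'$, then $\|G(1-P_r)\|_q\lesssim n^{1/q}\varphi(n)$.
\end{lem}

\begin{proof}
We have $\|V^{1/p}(1-P_r)\|\le\varphi(r^d)^{1/p}\lesssim\varphi(n)^{1/p}$. Hence $\mu(k,G(1-P_r))$ is $O(\varphi(n)^{1/p}\varphi(k)^{1/p'})$, and it is also at most $\mu(k,G)$. Use the first bound for $k<n$ and the second for $k\ge n$. By \eqref{karamata},
\[
\|G(1-P_r)\|_q^q\lesssim\varphi(n)^{q/p}\sum_{k<n}\varphi(k)^{q/p'}+\sum_{k\ge n}\varphi(k)^q\lesssim n\varphi(n)^q.\qedhere
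\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\chi$ be the indicator function of a ball with $G=\chi G\chi$, and put $A_n=\chi P_r\chi$. The symbol of $\chi P_r$ is $(2\pi)^{-d}\chi(x)1_{|\xi|\le r}$, so \eqref{plancherel} gives $\|A_n\|_1=\|\chi P_r\|_2^2\lesssim n$ and
$$\Tr(GA_n)=\Tr\big(G(\chi P_r)^*\big)=\int_{\R^d}\int_{|\xi|\le r}p_G(x,\xi)\dd\xi\dd x.$$
Moreover $G(1-A_n)=G(1-P_r)\chi$. By Lemma \ref{tail}, Lemma \ref{trunc} applies.
\end{proof}

\begin{rem}\label{decay}
Reasonable decay \cite[Definition 5.8]{GU} is the condition
$$\iint\frac{|p_G(x,\xi)|}{\langle t-\langle\xi\rangle^d\rangle}\dd\xi\dd x=o(\Phi(t)),\qquad t\to\infty.$$
We have not used it, and for unbounded $\Phi$ it is in fact automatic. The substitution $s=\langle\xi\rangle^d$ on $|\xi|\ge1$ shows that $\int\langle t-\langle\xi\rangle^d\rangle^{-2}\dd\xi$ is bounded in $t$. Since $p_G\in L_2$ and $x$ ranges over a set of finite volume, the left side is $O(1)$ by the Cauchy--Schwarz inequality. The same argument applies on a closed manifold.
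\end{rem}

\section{Connes' trace formula on closed manifolds}\label{sec:mfd}

\subsection{Localizing to charts}
A \emph{covering} of $M$ consists of finitely many charts $U_j$, which we identify with open subsets of $\R^d$, and real functions $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j^2=1$. Let $G_j$ be the operator $\chi_jG\chi_j$, regarded as a compactly supported operator on $L_2(\R^d)$.

The operator $G$ is \emph{locally weakly $\varphi$-Laplacian modulated} if, in every chart $U$, the operators $\chi G\chi'$ with $\chi,\chi'\in C_c^\infty(U)$ are weakly $\varphi$-Laplacian modulated. We only use this for the $G_j$.

\begin{proof}[Proof of Theorem \ref{mainM}{\rm (i)}]
On $\supp\chi_j$ the Riemannian and the Lebesgue measure define equivalent $L_2$-norms. Hence $G_j\in\Lw$, and since a trace is invariant under similarity,
\begin{equation}\label{sum}
\Tr_\omega(G)=\sum_j\Tr_\omega(G\chi_j^2)=\sum_j\Tr_\omega(G_j).
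\end{equation}
Apply Theorem \ref{local} to each $G_j$.
\end{proof}

\begin{rem}
One may assume instead that $G\in\Lw$ is weakly modulated with respect to $V_M=\varphi((1-\Delta_M)^{d/2})$. Modulation enters only through Lemma \ref{tail}. The proof of that lemma applies to $G_j$ once $\|V_M^{1/p}\chi_j(1-P_r)\|\lesssim\varphi(n)^{1/p}$. By \eqref{potter} and the spectral theorem,
$$\|V_M^{1/p}u\|_{L_2}\lesssim\varphi(n)^{1/p}\big(\|u\|_{L_2}+n^2\|u\|_{H^{-2d}}\big).$$
For $u=\chi_j(1-P_r)f$ the bracket is $O(\|f\|_{L_2})$, because $\chi_j:H^{-2d}(\R^d)\to H^{-2d}(M)$ is bounded.
\end{rem}

\subsection{The abstract symbol}
We follow \cite[Section 8.2]{GU}. A \emph{tubular map} is a diffeomorphism $\psi$ from $\{\operatorname{dist}(x,y)<2\epsilon\}\subseteq M\times M$ onto $TM$ with $\psi(x,y)\in T_xM$ and $\psi(x,x)=0$. Take a covering with $\operatorname{diam}U_j<\epsilon/2$, and let $K$ be the kernel of $\sum_j\chi_jG\chi_j$. The \emph{localized abstract symbol} is
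$$p_G(x,\xi)=(2\pi)^{-d}\int_{T_xM}K(\psi^{-1}(v))\,\e^{i\langle\xi,v\rangle}\dd v,\qquad\xi\in T_x^*M.$$
All measures and norms here are the Riemannian ones. Using an orthonormal frame over $U_j$, we regard $\psi$ on $U_j\times U_j$ as a map to $\R^d$. Put $\rho=|\psi|$. On compact subsets of $U_j\times U_j$ we have $\rho(x,y)\asymp|x-y|$.

\begin{dfn}
The covering is \emph{admissible} for $\psi$ if the mixed Hessian $\partial_x\partial_y\rho(x,y)$ has rank at least $d-1$ whenever $x\ne y$ lie in the same $U_j$.
\end{dfn}

\emph{Every sufficiently fine covering is admissible.} Indeed, with $u=\psi/\rho$, differentiation gives
\begin{equation}\label{hessian}
\rho\,\partial_x\partial_y\rho=(\partial_x\psi)^T(1-uu^T)\,\partial_y\psi+O(\rho).
\end{equation}
Here $1-uu^T$ is an orthogonal projection of rank $d-1$, and on the diagonal $\partial_x\psi=-\partial_y\psi$ is invertible. So near the diagonal the largest minor of order $d-1$ of \eqref{hessian} is bounded away from zero. For an admissible covering, continuity extends this lower bound to the off-diagonal part of any compact subset of $U_j\times U_j$.

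If $\psi(x,y)=\exp_x^{-1}(y)$ on each $U_j\times U_j$, within the injectivity radius, the covering is also admissible. In that case $\rho$ is the distance, and $y\mapsto\nabla_x\rho=-\psi/|\psi|$ is a submersion into the unit sphere.

Together with \eqref{goal} and \eqref{sum}, the next result therefore completes the proof of Theorem \ref{mainM}. For $d=1$ we read $2d/(d-1)$ as $\infty$.

\begin{thm}\label{global}
Let $G\in\Lw(L_2(M))$ be locally weakly $\varphi$-Laplacian modulated. Suppose that the covering is admissible, or that each $G_j$ has an exponent $p<2d/(d-1)$. Then
$$\int_M\int_{|\xi|\le r}p_G(x,\xi)\dd\xi\dd x=\sum_jS_n(G_j)+O(n\varphi(n)).$$
\end{thm}

We first write the left side as a sum of traces. Fix $j$, let $m(x)\dd x$ be the volume on $U_j$, and choose a real $\theta\in C_c^\infty(U_j)$ equal to $1$ on $\supp\chi_j$. Put
$$a(x,y)=\theta(x)\theta(y)\frac{m(x)}{m(y)},\qquad h(v)=(2\pi)^{-d}\int_{|\xi|\le1}\e^{iv\cdot\xi}\dd\xi.$$
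The kernel of $G_j$ is $m(y)$ times the kernel of $\chi_jG\chi_j$ on $M$. Integrating in $\xi$ and substituting $v=\psi(x,y)$, we see that $\chi_jG\chi_j$ contributes $\Tr(G_jT^*)$, where $T$ is the operator on $L_2(\R^d)$ with the real kernel
$$T(x,y)=b(x,y)\,r^dh(r\psi(x,y)),\qquad b=a\,|\det\partial_y\psi|\in C_c^\infty(U_j\times U_j).$$

\begin{lem}\label{low}
There is $c>0$ such that $\|(T-\theta^2)P_{cr}\|_2\lesssim n^{-1}$.
\end{lem}

\begin{lem}\label{schatten}
We have $\|T\|_s\lesssim n^{1/s}$ for $2\le s<2d/(d-1)$. If the covering is admissible, this holds for $2\le s<\infty$.
\end{lem}

Neither lemma involves $G$ or $\varphi$. We prove them in the next subsection.

\begin{proof}[Proof of Theorem \ref{global}]
Let $p$ be the exponent of $G_j$. Choose $s>p$ in the range of Lemma \ref{schatten}, so that $1<s'<p'$. With $P=P_{cr}$,
$$\Tr(G_jT^*)=\Tr\big(G_j(\theta^2P)^*\big)+\Tr\big(G_j((T-\theta^2)P)^*\big)+\Tr\big(G_j(1-P)T^*\big).$$
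The first term is $S_n(G_j)+O(n\varphi(n))$, by \eqref{plancherel} and Theorem \ref{local} with radii $cr$. The second is $O(n^{-1})$ by Lemma \ref{low}, and $n^{-1}\lesssim n\varphi(n)$ by \eqref{potter}. The third has modulus at most $\|G_j(1-P)\|_{s'}\|T\|_s\lesssim n\varphi(n)$, by Lemmas \ref{tail} and \ref{schatten}.
\end{proof}

\subsection{The two kernel estimates}

\begin{proof}[Proof of Lemma \ref{low}]
Let $e_\eta(y)=\e^{iy\cdot\eta}$. For $x\in\supp\theta$ let $y(v)$ be the inverse of $\psi(x,\cdot)$, and put $f(v)=a(x,y(v))e_\eta(y(v))$, extended by zero. Then $f\in C_c^\infty(\R^d)$ and $f(0)=\theta(x)^2e_\eta(x)$. By Fourier inversion,
$$(T-\theta^2)e_\eta(x)=\int f(v)\,r^dh(rv)\dd v-f(0)=-(2\pi)^{-d}\int_{|\xi|>r}\hat f(\xi)\dd\xi.$$
Choose $c$ so that $c\|\partial_vy\|\le1/2$ on $\supp f$ for all $x$. For $|\eta|\le cr$ and $|\xi|>r$, the phase $y(v)\cdot\eta-v\cdot\xi$ in $\hat f(\xi)$ has gradient of length at least $|\xi|/2$, and all its derivatives are $O(|\xi|)$. Integrating by parts $3d$ times gives $\hat f(\xi)=O(|\xi|^{-3d})$, uniformly in $x$ and $\eta$.

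So the symbol of $(T-\theta^2)P_{cr}$ is $O(n^{-2})$. It is supported in $\supp\theta\times\{|\eta|\le cr\}$, which has volume $O(n)$. Now apply \eqref{plancherel}.
\end{proof}

For Lemma \ref{schatten} we use the dyadic decomposition familiar from the theory of Bochner--Riesz means \cite{H}, and two classical facts. The first is the asymptotics of the Bessel function in $h(v)=(2\pi|v|)^{-d/2}J_{d/2}(|v|)$, see \cite[Chapter VIII]{St}. For $t=|v|\ge1$,
\begin{equation}\label{bessel}
h(v)=\sum_\pm\e^{\pm it}c_\pm(t),\qquad c_\pm^{(k)}(t)=O\big(t^{-\frac{d+1}2-k}\big)\quad(k\ge0),
\end{equation}
and $t^{(d+1)/2}c_\pm(t)$ have non-zero limits as $t\to\infty$. The second is the following.

\begin{lem}[H\"ormander \cite{H}; see {\cite[Chapter IX, \S1.1]{St}}]\label{hormander}
Let $w\in C_c^\infty(\R^d\times\R^d)$ and $\gamma>0$, and let $\Psi$ be real and smooth on the $\gamma$-neighbourhood of $\supp w$. Suppose that at each point of $\supp w$ some minor of order $k$ of $\partial_x\partial_y\Psi$ has modulus at least $\gamma$. Then the operator with kernel $\e^{i\lambda\Psi}w$ has norm at most $C|\lambda|^{-k/2}$. The constant depends only on $d$, $\gamma$, the diameter of $\supp w$, and bounds for finitely many derivatives of $w$ and $\Psi$.
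\end{lem}

We recall the argument. After a partition of unity, one minor stays large on a small box containing $\supp w$. Freeze the variables that do not occur in this minor, obtaining an operator $E$ on $L_2(\R^k)$. The $y$-gradient of $\Psi(x,y)-\Psi(x',y)$ has length $\gtrsim|x-x'|$, and all its $y$-derivatives are $O(|x-x'|)$. Integration by parts bounds the kernel of $EE^*$ by $C(1+|\lambda||x-x'|)^{-k-1}$, so Schur's test gives $\|E\|^2\lesssim|\lambda|^{-k}$. Finally, integrate over the frozen variables.

\begin{proof}[Proof of Lemma \ref{schatten}]
Take a smooth partition of unity $\sum_{\lambda=1,2,4,\dots}\zeta_\lambda=1$ on $[0,\infty)$, where $\zeta_1$ is supported in $[0,2]$ and, for $\lambda\ge2$, $\zeta_\lambda(t)=\zeta(t/\lambda)$ with $\zeta$ supported in $[1/2,2]$. Let $T_\lambda$ have kernel $\zeta_\lambda(r\rho(x,y))T(x,y)$. This kernel is $O(r^d\lambda^{-(d+1)/2})$. On its support $x$ is bounded and $|x-y|\lesssim\delta:=\lambda/r$. Direct integration and Schur's test give
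$$\|T_\lambda\|_2^2\lesssim n\lambda^{-1},\qquad\|T_\lambda\|\lesssim\lambda^{(d-1)/2}.$$
Hence
\begin{equation}\label{interp}
\|T_\lambda\|_s\le\|T_\lambda\|_2^{2/s}\|T_\lambda\|^{1-2/s}\lesssim n^{1/s}\lambda^{\frac{d-1}2-\frac ds}.
\end{equation}
For $s<2d/(d-1)$ the exponent of $\lambda$ is negative, and summing proves the first claim.

Now let the covering be admissible. It suffices to show that $\|T_\lambda\|\lesssim1$ for $\lambda\ge2$, since the first inequality in \eqref{interp} then gives the summable bound $n^{1/s}\lambda^{-1/s}$. We may assume $\delta\lesssim1$, as otherwise $T_\lambda=0$.

Choose $\beta\in C_c^\infty(\R^d)$ whose integer translates sum to $1$, and split $T_\lambda$ into the pieces $\beta((x-z)/\delta)T_\lambda(x,y)$, $z\in\delta\Z^d$. Their supports have bounded overlap both in $x$ and in $y$, so it is enough to bound each piece uniformly. Substitute $x=z+\delta X$ and $y=z+\delta Y$, and put $\Psi(X,Y)=\rho(x,y)/\delta$. By \eqref{bessel}, the piece is unitarily equivalent to the operator with kernel
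$$\lambda^{\frac{d-1}2}\sum_\pm\e^{\pm i\lambda\Psi}w_\pm,\qquad w_\pm=\lambda^{\frac{d+1}2}c_\pm(\lambda\Psi)\,\zeta(\Psi)\,\beta(X)\,b(x,y).$$
On $\supp w_\pm$ the variables $X,Y$ are bounded and $1/2\le\Psi\le2$. The derivatives of $\psi(x,y)/\delta$ in $(X,Y)$ of order $k\ge1$ are $O(\delta^{k-1})$. So $\Psi$ and $w_\pm$ have uniformly bounded derivatives on a neighbourhood of $\supp w_\pm$ of fixed width. Finally, $\partial_X\partial_Y\Psi=\Psi^{-1}\rho\,\partial_x\partial_y\rho$, whose largest minor of order $d-1$ is uniformly bounded below by the discussion after \eqref{hessian}. Lemma \ref{hormander} with $k=d-1$ cancels the factor $\lambda^{(d-1)/2}$.
\end{proof}

\section{An example with an inadmissible covering}\label{sec:ex}

We show that Theorem \ref{mainM}(ii) fails for arbitrary tubular maps and coverings. The mechanism is the classical failure of localization for spherical Fourier sums in several variables, which goes back to Bochner \cite{B}.

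\begin{example}\label{ex}
Let $d\ge2$, $p>2d/(d-1)$ and $\varphi(t)=(1+t)^{-1}$, and put $\sigma=d/p<(d-1)/2$. Let $M$ be a large flat torus and $\epsilon=30$. Take a covering with $U_1=\{|x|<5\}$ and $\chi_1=1$ on $\{|x|\le4\}$, and a tubular map $\psi_0$ equal to $y-x$ for $\operatorname{dist}(x,y)<\epsilon$.

Choose a real $\beta\in C_c^\infty(\{1/2<|y|<3\})$ equal to $1$ on $Y=\{1\le|y|\le2\}$. Choose a smooth vector field $Z$, supported in $\{|x|<1/4\}$, with $Z(x)=x$ on a ball $X$ around $0$ and $\sup|Z|\sup|\nabla\beta|<1$. Then $y\mapsto y+\beta(y)Z(x)$ is a diffeomorphism that fixes $x$ and all $y$ outside $\{|y|<3\}$. Hence
$$\psi(x,y):=\psi_0\big(x,y+\beta(y)Z(x)\big)$$
is a tubular map, and $\psi(x,y)=y$ on $X\times Y$.

Let $G$ have kernel $f(x)g(y)$, where $f\in C_c^\infty(X)$ has integral $1$ and $g\in H^\sigma(\R^d)$ is supported in $Y$. This rank one operator is locally weakly $\varphi$-Laplacian modulated with exponent $p$. Indeed, $V^{-1/p}$ maps $H^\sigma$ to $L_2$, and $H^\sigma$ is locally preserved by cut-offs and changes of coordinates. The symbol of $G$ has reasonable decay by Remark \ref{decay}. With $r=n^{1/d}$,
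$$I_n=\int_M\int_{|\xi|\le r}p_G(x,\xi)\dd\xi\dd x=\int_Yg(y)\,r^dh(ry)\dd y.$$

Regard $I_n$ as a linear functional of $g$. Fix a non-zero smooth $g_0\ge0$ supported in $Y$. The functions $r^{-\sigma}\e^{ir|y|}g_0(y)$ are bounded in $H^\sigma$. By \eqref{bessel} and the Riemann--Lebesgue lemma, $I_n$ takes values of size $r^{(d-1)/2-\sigma}$ on them. Since $\Phi(n)\sim\log n$, the norms of the functionals $I_n/\Phi(n+1)$ tend to infinity. The uniform boundedness principle gives a $g$ for which $I_n/\Phi(n+1)$ is unbounded. Thus \eqref{formula} fails: $\Tr_\omega(G)=0$, while the sequence on its right side is not even in $\ell_\infty$.
\end{example}

\end{document}
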